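\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fct}[thm]{Facts}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\kk}{\mathsf k}
\newcommand{\el}{\mathsf l}
\newcommand{\bV}{\mathbf V}
\newcommand{\bS}{\mathbf S}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\stars}{\begin{center}$*\:*\:*$\end{center}}

\begin{document}

\title[Brauer--Thrall over arbitrary local rings]{Brauer--Thrall for totally
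reflexive modules over arbitrary local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove both Brauer--Thrall statements for totally reflexive modules over
every non-Gorenstein commutative noetherian local ring that has a non-free
such module. Indecomposable totally reflexive modules can require arbitrarily
many generators and, if the residue field is infinite, they occur in infinite
families of arbitrarily large fixed size. Earlier results of this kind assume
an exact zero divisor and restrict the ring further.

Both statements follow from a wildness theorem: every finite system of
subspaces of a vector space can be recovered from a totally reflexive module
of proportional size. For rings with $\m^3=0$ we also prescribe the lengths of
the modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and synopsis of the main results}

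\noindent
Throughout, $(R,\m,\kk)$ is a commutative noetherian local ring, and $\nu(Z)$
is the minimal number of generators of a finitely generated module $Z$. A
complex of finitely generated free modules is \emph{totally acyclic} if it and
its $R$-dual are exact. The cokernels of the differentials in such complexes
are the \emph{totally reflexive} modules of Auslander and Bridger \cite{AB}.

Suppose that $R$ is not Gorenstein and has a non-free totally reflexive module.
Christensen, Piepmeyer, Striuli, and Takahashi \cite{CPST} proved that it then
has infinitely many indecomposable ones. The Brauer--Thrall conjectures suggest
two sharper questions. Are the indecomposable modules of unbounded size? If
$\kk$ is infinite, are there infinitely many sizes each of which is attained by
infinitely many of them?

Christensen, Jorgensen, Rahmati, Striuli, and Wiegand
\cite[thms.~1.1 and 1.4]{CJRSW} answered both questions when $R$ is
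\emph{short}, meaning $\m^3=0$, and contains an \emph{exact zero divisor}, that
is, a non-unit $x\ne0$ with $(0:x)\cong R/(x)$. For the second question they
take $\kk$ algebraically closed. Celikbas, Gheibi, and Takahashi \cite{CGT}
treated rings with an exact pair of zero divisors $x,y$ such that
$\dim R/(x,y)\ge2$ and all totally reflexive $R/(x)$-modules are free. Rangel
Tracy \cite{RT} established wildness for a specific family of short algebras.
Other infinite families are due to Holm \cite{Ho}, who also starts from exact
zero divisors, and to Takahashi \cite{Ta}, who starts from a module with a
large non-free locus.

We answer both questions with no additional hypothesis on the ring.

\begin{thm}[Brauer--Thrall I and II]\label{thm:bt}
Assume that $R$ is not Gorenstein and has a non-free totally reflexive module.
There is an integer $c$ such that the following hold for every $n\ge1$.
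\begin{enumerate}
\item[(a)] There is an indecomposable totally reflexive module $Z$ with
$n\le\nu(Z)\le cn$.
\item[(b)] If $\kk$ is infinite, then for some $d$ with $n\le d\le cn$ there
are $\card(\kk)$ pairwise non-isomorphic indecomposable totally reflexive
modules $Z$ with $\nu(Z)=d$.
\item[(c)] If $\kk$ has $q<\infty$ elements, then there are at least
$q^{n^2-n}/c$ pairwise non-isomorphic indecomposable totally reflexive modules
$Z$ with $n\le\nu(Z)\le cn$.
\end{enumerate}
All these modules can be chosen locally free on the punctured spectrum.
\end{thm}

If $R$ is artinian or Cohen--Macaulay, then the length, respectively the
multiplicity, of a totally reflexive module $Z$ lies between $\nu(Z)$ and a
fixed multiple of $\nu(Z)$. The theorem therefore holds for those measures of
size too. It also gives a criterion for the Gorenstein property.

\begin{cor}
Let $R$ have a non-free totally reflexive module. If $\nu$ is bounded on the
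indecomposable totally reflexive modules, or if $\kk$ is uncountable and these
modules fall into countably many isomorphism classes, then $R$ is Gorenstein.
\end{cor}

\stars

\noindent
An \emph{$s$-system} $\bV=(V;U_1,\dots,U_s)$ over a field is a finite
dimensional vector space with $s$ subspaces. Morphisms are linear maps that
respect the subspaces. Classifying $5$-systems includes classifying pairs of
matrices up to simultaneous conjugation, so the next result says that totally
reflexive modules are wild. Theorem~\ref{thm:bt} is derived from it.

\begin{thm}\label{thm:wild}
Assume that $R$ is not Gorenstein and has a non-free totally reflexive module.
For every $s\ge1$ there exist a finite field extension $\el$ of $\kk$, an
integer $c$, and subfunctors $S_1,\dots,S_s$ of the functor
$Z\mapsto\el\otimes_RZ$, from totally reflexive modules to $\el$-vector spaces,
with the following property. Every indecomposable $s$-system $\bV$ over $\el$
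is a direct summand of
\[
\bS(Z)=(\el\otimes_RZ;\,S_1(Z),\dots,S_s(Z))
\]
for an indecomposable totally reflexive module $Z$ that is locally free on the
punctured spectrum and satisfies $\dim V\le\nu(Z)\le c\dim V$.
\end{thm}

The proof starts from a minimal totally acyclic complex $T$ and divides
according to its ranks. If they are bounded, then the homotopy Lie algebra of
$R$ is too large to act faithfully on $\kk\otimes T$. The operators that act
trivially detect systems of subspaces in tensor products of $T$ with finite
free complexes; see Section~\ref{sec:bounded}. Such tensor products are the
basic construction in \cite{CJRSW}. If the ranks are unbounded, then we build
extensions from non-zero classes in $\Ext^i_R(\kk,R)$ for several values of
$i$. A trace map tells these extensions apart once certain cubic equations are
solved, and the growth of the ranks provides a solution; see
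Section~\ref{sec:unbounded}.

The classes used in the second construction are modeled on the socle maps that
define almost split sequences. They also resemble the description of bounded
cohomology through $\Ext_R(\kk,R)\otimes_\kk\Tor^R(\kk,-)$; see Avramov and
Veliche \cite{AV}, and Ferraro \cite{Fe}, who combines that description with
the non-vanishing of Bass numbers to obtain Gorenstein criteria.

\stars

\noindent
For short rings a separate argument, given in Section~\ref{sec:short},
prescribes the lengths.

\begin{thm}\label{thm:short}
Let $R$ be short and not Gorenstein, of embedding dimension $e$. Assume that it
has a non-free totally reflexive module, and let $b$ be the least number of
generators of such a module. For every $n\ge1$ there is an indecomposable
totally reflexive module of length $nbe$. If $\kk$ is infinite and $n\ge2$,
then there are at least $\card(\kk)$ pairwise non-isomorphic ones.
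\end{thm}

An exact zero divisor gives $b=1$, and the lengths are then those of
\cite{CJRSW}, now over any infinite residue field. The theorem also covers
rings without exact zero divisors, such as those in \cite[sec.~9]{CJRSW}. The
further conclusions in \cite{CJRSW}, on periodicity of resolutions and on
families of cyclic modules, are not addressed here.

\section{Totally acyclic complexes and systems of subspaces}

\noindent
Complexes are graded homologically. Tensor products are taken over $R$ unless
otherwise stated, and they are totalized with direct sums. We write $(-)^*$ for
$\Hom_R(-,R)$, and $\bar N$ for $\kk\otimes N$. A complex $N$ of free modules
is \emph{minimal} if $\partial N\subseteq\m N$.

We use the following standard facts; see \cite{AB,AM}. Total reflexivity passes
to direct summands and extensions. A non-free totally reflexive module yields a
non-zero minimal totally acyclic complex, and every term of such a complex is
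non-zero. If $W$ and $W'$ are totally acyclic, then every homomorphism
$\Coker\partial^W_1\to\Coker\partial^{W'}_1$ is induced by a morphism
$W\to W'$.

A complex is \emph{built from} a totally acyclic complex $T$ if it is obtained,
up to isomorphism, from shifts of $T$ and $T^*$ by finitely many direct sums
and mapping cones. Such a complex is totally acyclic. An example is
$T\otimes G$, for a bounded complex $G$ of finitely generated free modules.

\begin{dfn}
A totally acyclic complex $T$ \emph{realizes $s$-systems} if there are a finite
extension $\el/\kk$, an integer $c$, and subfunctors $S_1,\dots,S_s$ of
$\el\otimes-$ on totally reflexive modules with the following property. Every
$s$-system $\bV$ over $\el$ is a direct summand of $\bS(Z)$, where $Z$ is the
cokernel of a differential in a complex built from $T$ and
$\nu(Z)\le c\dim V$.
\end{dfn}

A subfunctor of an additive functor is additive, so $\bS$ preserves finite
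direct sums.

The next lemma is a form of the known relation between Tate homology and Tate
cohomology; compare \cite{AV,CJ}.

\begin{lem}\label{lem:tate}
For a totally acyclic complex $T$ there is a cycle
$\eta\in(T^*\otimes T)_{-1}$ with the following properties.
\begin{enumerate}
\item[(a)] If $X$ is totally acyclic, then every cycle in $(X\otimes T)_j$ is
homologous to $(\sigma\otimes1)\eta$ for a chain map $\sigma\colon T^*\to X$ of
degree $j+1$.
\item[(b)] Every cycle in $(T^*\otimes T)_j$ is homologous to
$(1\otimes\alpha)\eta$ for a chain map $\alpha\colon T\to T$ of degree $j+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A^+$ and $A^-$ be the subcomplexes of $A=\Hom_R(T^*,X)$ of maps that
vanish on $(T^*)_n$ for $n\ll0$ and for $n\gg0$, respectively. Both are exact.
Indeed, a null-homotopy for a cycle in $A^+$ is constructed by ascending
induction from exactness of $X$. One for a cycle in $A^-$ is constructed by
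descending induction from exactness of the complexes $\Hom_R(T^*,X_n)$. We have
$A^++A^-=A$ and $A^+\cap A^-\cong X\otimes T$. The exact sequence
\[
0\to X\otimes T\to A^+\oplus A^-\to A\to0
\]
thus gives isomorphisms $\delta\colon\HH_{j+1}(A)\to\HH_j(X\otimes T)$. Up to
sign, they commute with composition by chain maps on either side. For $X=T^*$
let $\eta$ represent $\delta(1)$. Then $\delta(\sigma)=\pm[(\sigma\otimes1)\eta]$
and $\delta(\alpha^*)=\pm[(1\otimes\alpha)\eta]$. Since every chain map
$T^*\to T^*$ has the form $\alpha^*$, both assertions follow.
\end{proof}

\begin{lem}\label{lem:inj}
If $R\to I$ is an injective resolution and $N$ is a complex of flat modules,
then $N\to N\otimes I$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The cone of $R\to I$ is the ascending union of bounded exact subcomplexes. Each
of these is a finite iterated extension of complexes $0\to B\xrightarrow{=}B\to0$.
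The functor $N\otimes-$ is exact, commutes with such unions, and preserves
contractibility. Hence it takes the cone to an exact complex.
\end{proof}

\section{Families of modules from bounded Betti numbers}\label{sec:bounded}

\noindent
Let $F$ be the minimal free resolution of $\kk$, and let $\varepsilon_n$ be the
$n$th deviation of $R$.

\begin{fct}\label{fct:dev}
By a theorem of Gulliksen and Schoeller, $F$ is the acyclic closure of $\kk$.
It is a graded commutative differential graded algebra, obtained from $R$ by
adjoining $\varepsilon_n$ variables in each degree $n\ge1$. For every variable
$x$ of degree $n$ there is an $R$-linear derivation $\vartheta_x$ of $F$ of
degree $-n$, which is a chain map, takes $x$ to $1$, and kills the other
variables of degree $n$. See \cite[6.3.3, 6.3.5, and 7.1.3]{Av}.

If $R$ is not a complete intersection, then there is a real number $\gamma>1$
with $\varepsilon_n\ge\gamma^n$ for infinitely many $n$. This is a theorem of
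Avramov \cite[8.2.3]{Av}.
\end{fct}

\begin{prp}\label{prp:bounded}
Let $T\ne0$ be a minimal totally acyclic complex. Assume that there are
positive integers $n$ and $r$ with $\rank T_j\le r$ for $0\le j\le2n$ and
\[
\varepsilon_n\ge(n+1)r^2+s.
\]
Then $T$ realizes $s$-systems, with $\el=\kk$.
\end{prp}

\begin{proof}
Let $\vartheta$ be an $R$-linear combination of the derivations $\vartheta_x$
of degree $-n$. If $N$ is a module, or a complex of free modules with $N_j=0$
for $j\ll0$, then $1\otimes\vartheta$ acts on
$\Tor^R(N,\kk)=\HH(N\otimes F)$. The action is natural in $N$ and depends only
on the coefficients of $\vartheta$ modulo $\m$. For two such complexes,
multiplication in $F$ induces a map
\[
\times\colon\ \HH(N\otimes F)\otimes_\kk\HH(N'\otimes F)\to
\HH(N\otimes N'\otimes F).
\]
The augmentation $F\to\kk$ identifies it with the K\"unneth isomorphism for
$\bar N$ and $\bar N'$. As $\vartheta$ is a derivation, one has
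\begin{equation}\label{eq:leibniz}
\vartheta(z\times z')=\vartheta(z)\times z'\pm z\times\vartheta(z').
\end{equation}

Set $P=T_{\ge0}$, so that $\Tor^R(P,\kk)=\bar P$. To require that $\vartheta$
kill $\bar P_j$ for $n\le j\le2n$ imposes at most $(n+1)r^2$ linear conditions
over $\kk$. Hence there are $\vartheta_1,\dots,\vartheta_s$ that meet the
requirement and have linearly independent coefficient vectors modulo $\m$.
Define
\[
S_a(Z)=\vartheta_a\bigl(\Tor_n^R(Z,\kk)\bigr)\subseteq\kk\otimes Z.
\]
The functionals $\vartheta_a\colon\Tor_n^R(\kk,\kk)\to\kk$ are linearly
independent, as one sees by evaluating them on the variables. Choose
$f_1,\dots,f_s\in F_n$ whose classes in $\Tor_n^R(F,\kk)=\bar F_n$ satisfy
$\vartheta_a(\bar f_b)=\delta_{ab}$.

Given $\bV$, lift $V$ to a free module $\tilde V$ and each $U_a$ to a direct
summand $\tilde U_a$ of $\tilde V$. Define a minimal complex $G$, concentrated
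in degrees $0,\dots,n$, as follows. In degrees less than $n$ it agrees with
$F\otimes\tilde V$. In degree $n$ it is $\bigoplus_a\tilde U_a$, with
$\partial(u)=\partial(f_a)\otimes u$ for $u\in\tilde U_a$. The assignment
$u\mapsto f_a\otimes u$ extends the identity in lower degrees to a morphism
$G\to F\otimes\tilde V$. By naturality,
$\vartheta_a\colon\bar G_n\to\bar G_0=V$ is the projection onto $U_a$ followed
by the inclusion. For degree reasons $\vartheta_a$ kills $\bar G_j$ for $j<n$.

The minimal complex $N=P\otimes G$ agrees with $T\otimes G$ in degrees $\ge n$.
Thus $Z=\Coker\partial^N_{n+1}$ is the cokernel of a differential in a complex
built from $T$, and its minimal free resolution is a shift of $N_{\ge n}$. The
surjection $N\to N_{\ge n}$ identifies, compatibly with $\vartheta_a$ up to
sign,
\[
\Tor_n^R(Z,\kk)=\bigoplus_{j=0}^n\bar P_{2n-j}\otimes_\kk\bar G_j
\quad\text{and}\quad
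\kk\otimes Z=\bigoplus_{j=0}^n\bar P_{n-j}\otimes_\kk\bar G_j.
\]
By \eqref{eq:leibniz} and the choice of $\vartheta_a$, we get
$S_a(Z)=\bar P_n\otimes_\kk U_a\subseteq\bar P_n\otimes_\kk V$. Since
$\bar P_n\ne0$, the system $\bV$ is a direct summand of $\bS(Z)$. Finally,
$\nu(Z)\le r\,(s+\sum_{j<n}\rank F_j)\dim V$.
\end{proof}

\section{Families of modules from unbounded Betti numbers}\label{sec:unbounded}

\noindent
The second construction needs one term of $T$ to be much larger than certain
others.

\begin{prp}\label{prp:unbounded}
Let $T$ be a minimal totally acyclic complex. Let $i_0,\dots,i_s$ be distinct
integers with $\Ext^{i_a}_R(\kk,R)\ne0$ for every $a$, and assume
\[
\rank T_0>s\sum_{a=0}^s\rank T_{2-i_a}.
\]
Then $T$ realizes $s$-systems.
\end{prp}

The inequality enters through the following lemma, which is proved at the end
of the section.

\begin{lem}\label{lem:cubic}
Let $q_1,\dots,q_g\in\kk[x_1,\dots,x_h,y_1,\dots,y_h]$ be homogeneous of degree
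$2$ in $x$ and of degree $1$ in $y$. If $g<h$, then over some finite separable
extension of $\kk$ they have a common zero with $\sum_px_py_p=1$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prp:unbounded}]
The indices $a$ and $b$ range over $0,\dots,s$. Let $R\to I$ be an injective
resolution. Let $E$ be the injective hull of $\kk$, with socle identified with
$\kk$. For a complex $W$ set
\[
C(W)=W\otimes T\otimes I.
\]
Choose cycles $\beta_a\in I_{-i_a}$ with $\m\beta_a=0$ that represent non-zero
classes in $\HH_{-i_a}(\Hom_R(\kk,I))=\Ext_R^{i_a}(\kk,R)$. An element
$w\otimes t\otimes\beta_a$ of $C(W)$ depends only on the classes of $w$ and $t$
modulo $\m$. Since $T$ is minimal,
\begin{equation}\label{eq:socle}
\partial(w\otimes t\otimes\beta_a)=\partial(w)\otimes t\otimes\beta_a.
\end{equation}

\medskip\noindent\emph{Step 1: Traces.}
Let $F$ be the minimal free resolution of $\kk$, and set $m=\max_ai_a$ and
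$G=(F_{\le m})^*$. Let $\epsilon$ be the canonical generator of $G_0=R^*$. The
map $\Hom_R(\kk,I)\to\Hom_R(F,I)$ is a quasi-isomorphism. The restriction
$\Hom_R(F,I)\to\Hom_R(F_{\le m},I)\cong G\otimes I$ is bijective in degrees
$\ge-m$, and so it is injective on homology in those degrees. Hence the cycle
$\epsilon\otimes\beta_a$ is not a boundary in $G\otimes I$, and its class
generates a copy of $\kk$. By injectivity of $E$ there is a homomorphism
$\omega_a\colon G\otimes I\to E$ that vanishes on boundaries, vanishes outside
degree $-i_a$, and takes $\epsilon\otimes\beta_a$ to $1\in\kk$.

Set $X=G\otimes T^*$; it is a minimal complex built from $T$. With
$\operatorname{ev}\colon T^*\otimes T\to R$ the evaluation morphism, define
\[
\tau_b\colon\ C(X)=G\otimes T^*\otimes T\otimes I
\xrightarrow{1\otimes\operatorname{ev}\otimes1}G\otimes I
\xrightarrow{\ \omega_b\ }E.
\]
This map vanishes on boundaries. For $z\in X_0$ and $v\in T_0$, let
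$\langle z,v\rangle\in\kk$ be the residue of the value at $v$ of the component
of $z$ in $G_0\otimes(T_0)^*=(T_0)^*$. For $\phi\in(T_0)^*$ and $t\in T$ the
definitions give
\begin{align}
\tau_b(z\otimes v\otimes\beta_b)&=\langle z,v\rangle,\label{eq:diag}\\
\tau_b(\epsilon\otimes\phi\otimes t\otimes\beta_a)&=0\qquad\text{for }a\ne b.
\label{eq:offdiag}
\end{align}

\medskip\noindent\emph{Step 2: Extensions and homotopies.}
Set $Y_a=\Sigma^{1-i_a}T^*$. Let $\eta_a\in C(Y_a)_{-i_a}$ be the cycle
obtained from the cycle $\eta$ in Lemma~\ref{lem:tate}.

Let $v\in T_0$ and $\phi\in(T_0)^*$. By \eqref{eq:socle} the element
$\epsilon\otimes\phi\otimes v\otimes\beta_a$ is a cycle in $C(X)$.
Lemmas~\ref{lem:tate}(a) and \ref{lem:inj} provide a morphism
$\sigma_a\colon Y_a\to X$ with
\begin{equation}\label{eq:sigma}
[C(\sigma_a)\eta_a]=[\epsilon\otimes\phi\otimes v\otimes\beta_a]
\quad\text{in }\HH_{-i_a}(C(X)).
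\end{equation}

For $a\ne b$ the map $\tau_bC(\sigma_a)$ vanishes on cycles. Indeed, by
Lemmas~\ref{lem:tate}(b) and \ref{lem:inj} a homogeneous cycle in $C(Y_a)$ is
homologous to $(1\otimes\alpha\otimes1)\eta_a$ for a chain map
$\alpha\colon T\to T$. The maps $C(\sigma_a)$ and $1\otimes\alpha\otimes1$
commute. So the image of the cycle in $C(X)$ is homologous to
$\pm\,\epsilon\otimes\phi\otimes\alpha(v)\otimes\beta_a$, and
\eqref{eq:offdiag} applies. By injectivity of $E$ there is, therefore, a
homomorphism $h_{ab}\colon C(Y_a)_{-i_b-1}\to E$ with
\begin{equation}\label{eq:homotopy}
h_{ab}\,\partial=\tau_bC(\sigma_a)\quad\text{on }C(Y_a)_{-i_b},
\qquad\text{for }a\ne b.
\end{equation}

Fix a basis of $T_0$ and the dual basis of $(T_0)^*$. Make the choices above
only when $v$ and $\phi$ are basis elements, and define $\sigma_a$ and $h_{ab}$
for all other $v$ and $\phi$ by bilinear extension. Then \eqref{eq:sigma} and
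\eqref{eq:homotopy} hold for all $v$ and $\phi$.

\medskip\noindent\emph{Step 3: The choice of $v$ and $\phi$.}
We want
\begin{equation}\label{eq:cubic}
\phi(v)\equiv1\bmod\m\quad\text{and}\quad
h_{ab}(y\otimes v\otimes\beta_b)=0\ \text{ for all }y\in(Y_a)_{-1}
\text{ and }a\ne b.
\end{equation}
The element $h_{ab}(y\otimes v\otimes\beta_b)$ is killed by $\m$, so it lies in
$\kk$. For fixed $y$ it is a polynomial over $\kk$ in the coordinates of
$\bar v$ and $\bar\phi$, homogeneous of degree $2$ in the former and $1$ in the
latter. It suffices to let $y$ run through a basis of
$(Y_a)_{-1}=(T_{2-i_a})^*$, and this gives $s\sum_a\rank T_{2-i_a}$ equations.
By Lemma~\ref{lem:cubic} there is a solution over a finite separable extension
$\el$ of $\kk$.

Set $R'=R[\chi]/(f)$, where $f$ is a monic lift of the minimal polynomial of a
primitive element of $\el/\kk$. This ring is local and finite free over $R$,
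with maximal ideal $\m R'$ and residue field $\el$. Extend scalars to $R'$ in
all the modules, complexes, and maps constructed so far, keeping their names.
Lift the solution to elements $v$ and $\phi$ over $R'$. By multilinearity,
\eqref{eq:socle}--\eqref{eq:cubic} now hold over $R'$, with
$\langle z,v\rangle\in\el\subseteq E$. Steps 4 and 5 take place over $R'$, and
they make no use of injectivity.

\medskip\noindent\emph{Step 4: The functors.}
For a totally acyclic complex $W$ set
\[
K_a(W)=\{\,w\in\el\otimes W_0\mid w\otimes v\otimes\beta_a
\text{ is a boundary in }C(W)\,\}.
\]
By \eqref{eq:socle} this subspace contains the boundaries of $\el\otimes W$ in
degree $0$. For $Z=\Coker\partial_1^W$, let $S'_a(Z)$ be the image of $K_a(W)$
in $\el\otimes Z$. Morphisms of complexes respect $K_a$, and homomorphisms of
the cokernels lift to such morphisms. Hence $S'_a(Z)$ does not depend on the
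choice of $W$, and $S'_a$ is a subfunctor of $\el\otimes-$. Set
$\bS'(Z)=(\el\otimes Z;S'_1(Z),\dots,S'_s(Z))$.

\medskip\noindent\emph{Step 5: The modules.}
Let $\bV$ be an $s$-system over $\el$ and set $U_0=0$. Lift $V$ to a free
module $\tilde V$ and each $U_a$ to a direct summand $\tilde U_a$. Let $W$ be
the mapping cone of
\[
\bigoplus_a\tilde U_a\otimes Y_a\longrightarrow\tilde V\otimes X,
\qquad u\otimes y\longmapsto u\otimes\sigma_a(y),
\]
and set $Z=\Coker\partial_1^W$. Thus
$W_0=(\tilde V\otimes X_0)\oplus\bigoplus_a(\tilde U_a\otimes(Y_a)_{-1})$.
Define $\el$-linear maps
\[
V\xrightarrow{\ \iota\ }\el\otimes W_0\xrightarrow{\ \rho\ }V
\]
as follows. Set $\iota(u)=u\otimes\epsilon\otimes\phi$. Set
$\rho(u\otimes z)=\langle z,v\rangle u$ on the first summand, and let $\rho$ be
zero on the others. By \eqref{eq:cubic} we have $\rho\iota=1$.

\smallskip\emph{Claim.} One has $\iota(U_b)\subseteq K_b(W)$ and
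$\rho(K_b(W))\subseteq U_b$ for every $b$.

\smallskip
For $u\in\tilde U_b$, the cycle $u\otimes C(\sigma_b)\eta_b$ is a boundary in
the cone $C(W)$. So the first inclusion follows from \eqref{eq:sigma}.

For the second, let $\bar\lambda$ be a functional on $V$ that kills $U_b$. Lift
it to a map $\lambda\colon\tilde V\to R'$ that kills $\tilde U_b$. On
\[
C(W)_{-i_b}=\bigl(\tilde V\otimes C(X)_{-i_b}\bigr)\oplus
\bigoplus_a\bigl(\tilde U_a\otimes C(Y_a)_{-i_b-1}\bigr)
\]
define a map $\tau$ to $E$. It is $\lambda\otimes\tau_b$ on the first summand,
$\lambda\otimes h_{ab}$ on the summand indexed by $a\ne b$, and zero on the
summand indexed by $b$.

The map $\tau$ kills boundaries. For those that come from
$\tilde V\otimes C(X)$, this holds because $\tau_b$ kills boundaries. For
$u\in\tilde U_a$ and $\xi\in C(Y_a)_{-i_b}$, the boundary of $u\otimes\xi$ is
$u\otimes C(\sigma_a)\xi-u\otimes\partial\xi$. It is killed by
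\eqref{eq:homotopy} if $a\ne b$, and because $\lambda(u)=0$ if $a=b$.

On the other hand, \eqref{eq:diag} and \eqref{eq:cubic} give
\[
\tau(w\otimes v\otimes\beta_b)=\bar\lambda(\rho(w))
\quad\text{for all }w\in\el\otimes W_0.
\]
Thus $\bar\lambda(\rho(w))=0$ for $w\in K_b(W)$. As $\bar\lambda$ was an
arbitrary functional killing $U_b$, the Claim follows.

The Claim for $b=0$ shows that $\rho$ kills the boundaries of $\el\otimes W$,
so it factors through $\el\otimes Z$. The Claim for $b\ge1$ then exhibits $\bV$
as a direct summand of $\bS'(Z)$.

\medskip\noindent\emph{Step 6: Return to $R$.}
For a totally reflexive $R$-module $M$ set
$S_a(M)=S'_a(R'\otimes_RM)\subseteq\el\otimes_RM$. Since $R'$ is finite free
over $R$, the complex $W$ from Step 5, viewed over $R$, is built from the
original complex $T$. Moreover,
\[
\nu_R(Z)\le[\el:\kk]\Bigl(\rank X_0+\sum_a\rank T_{2-i_a}\Bigr)\dim V.
\]
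The derivative $f'(\chi)$ is a unit in $R'$, so the multiplication map
$R'\otimes_RR'\to R'$ splits as a map of bimodules. Hence $Z$ is a direct
summand of the $R'$-module $R'\otimes_RZ$. It follows that $\bV$ is a direct
summand of $\bS'(R'\otimes_RZ)=\bS(Z)$.
\end{proof}

It remains to prove the lemma. We use the classical Chern class obstruction on
Jouanolou's affine bundle over projective space.

\begin{proof}[Proof of Lemma \ref{lem:cubic}]
We may assume $h\ge2$. We may also assume that $\kk$ is separably closed, and
then we must find a solution over $\kk$. In
$\mathbb P^{h-1}\times\mathbb P^{h-1}$ let $D$ be the divisor $\sum x_py_p=0$,
and let $J$ be its complement. Let $\xi$ and $\zeta$ be the two hyperplane
classes. The divisor $D$ has class $\xi+\zeta$. It is a projective bundle over
the first factor, so its Chow ring is generated by the restrictions of $\xi$
and $\zeta$. The localization sequence \cite[1.8 and 3.3]{Fu} gives
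\[
\operatorname{CH}^*(J)=\mathbb Z[\xi,\zeta]/(\xi^h,\zeta^h,\xi+\zeta)
=\mathbb Z[\xi]/(\xi^h),
\]
and the same holds over an algebraic closure $\bar\kk$.

Each $q_j$ is a section of $\mathcal O(2,1)$, whose first Chern class on $J$ is
$2\xi+\zeta=\xi$. Intersecting successively with the corresponding
pseudo-divisors \cite[2.3]{Fu}, we represent $\xi^g$ by a cycle
$\sum n_j[\Gamma_j]$ supported on the common zero set of $q_1,\dots,q_g$ in
$J$. Since $g<h$, the class $\xi^g$ generates
$\operatorname{CH}^g(J_{\bar\kk})\cong\mathbb Z$. In particular, the cycle is
not zero.

Some $\Gamma_j$ has separable function field over $\kk$. This is clear in
characteristic $0$. In characteristic $p$, each $(\Gamma_j)_{\bar\kk}$ is
irreducible. Its multiplicity is a power of $p$, and it is $1$ precisely when
the function field is separable; see \cite[4.7]{EGA}. These multiplicities are
not all divisible by $p$, because $\xi^g$ is not divisible by $p$ over
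$\bar\kk$.

Such a variety $\Gamma_j$ has a non-empty smooth open subset, and hence a point
over the separably closed field $\kk$. Rescale the $y$-coordinates of that
point to get $\sum x_py_p=1$.
\end{proof}

\section{Brauer--Thrall I and II over arbitrary local rings}

\noindent
The two constructions together cover every non-Gorenstein ring.

\begin{proof}[Proof of Theorem \ref{thm:wild}]
Take a non-zero minimal totally acyclic complex, and let $T$ be its tensor
product with the Koszul complex on a minimal generating set of $\m$. Then $T$
is non-zero, minimal, and totally acyclic. It is contractible at every
non-maximal prime, and so is every complex built from it. The cokernels in such
complexes are, therefore, locally free on the punctured spectrum.

We show that $T$ realizes $s$-systems. Suppose first that the ranks of $T_j$
for $j\ge0$ are bounded by $r$. Since $R$ is not Gorenstein, it is not a
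complete intersection. By \ref{fct:dev} there is an $n$ with
$\varepsilon_n\ge(n+1)r^2+s$, and Proposition~\ref{prp:bounded} applies.

Suppose instead that these ranks are unbounded. Choose $n\ge s+\dim R$ with
\[
\rank T_n>s\sum_{a=0}^s\rank T_a,
\]
and set $i_a=n+2-a$. As $R$ is not Gorenstein, Bass's theorem
\cite[thm.~18.1]{Ma} gives $\Ext^i_R(\kk,R)\ne0$ for all $i>\dim R$. Since
$(\Sigma^{-n}T)_{2-i_a}=T_a$, Proposition~\ref{prp:unbounded} applies to
$\Sigma^{-n}T$.

Now let $\bV$ be indecomposable. It is a direct summand of $\bS(Z')$, where
$Z'$ is totally reflexive and locally free on the punctured spectrum, with
$\nu(Z')\le c\dim V$. Write $Z'$ as a finite direct sum of indecomposable
modules; uniqueness of the decomposition is not needed. By the Krull--Schmidt
theorem for $s$-systems, $\bV$ is a direct summand of $\bS(Z)$ for one of the
summands $Z$. Finally,
$\dim V\le\dim_\el(\el\otimes Z)=\nu(Z)\le\nu(Z')$.
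\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bt}]
Apply Theorem~\ref{thm:wild} with $s=5$. To a pair $(A,B)$ of $n\times n$
matrices over $\el$, associate the $5$-system on $\el^n\oplus\el^n$ formed by
the two summands and the graphs of $1$, $A$, and $B$. A morphism between two
such systems has the form $f\oplus f$, where $f$ intertwines the pairs.

Let $A$ be the nilpotent Jordan block. Its centralizer is the local ring
$\el[A]$, so the system is indecomposable for every $B$. Two matrices $B$ give
isomorphic systems only if they are conjugate under a unit of $\el[A]$. If
$\kk$ is infinite, then the scalar matrices $B$ give $\card(\kk)$ isomorphism
classes. If $\kk$ has $q$ elements, then there are at least
$\card(\el)^{n^2-n}\ge q^{n^2-n}$ classes.

Each class occurs as a summand of $\bS(Z)$ for an indecomposable module $Z$
with $2n\le\nu(Z)\le2cn$. By Krull--Schmidt, one such $Z$ accounts for at most
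$c$ classes. After $c$ is replaced by $2c$, this proves (a) and (c). It proves
(b) as well, since $\nu(Z)$ takes only finitely many values in this range.
\end{proof}

\section{Modules of prescribed length over short local rings}\label{sec:short}

\noindent
In this section $R$, $e$, and $b$ are as in Theorem~\ref{thm:short}, and
$L=\m/\m^2$. The proof uses representations of the Kronecker quiver with $e$
arrows. Ringel and Zhang \cite{RZ} use these to show that non-free totally
reflexive modules over short algebras have self-extensions.

\begin{fct}
One has $e\ge3$ and $\dim_\kk\m^2=e-1$. A totally reflexive module with no free
summand and with $r$ minimal generators has length $re$, and all its Betti
numbers equal $r$. See \cite{Yo,CV} and the summary in \cite[4.1]{CJRSW}.
\end{fct}

Such a module $M$ embeds in $\m$ times a free module. Thus $\m^2M=0$ and
$\dim_\kk\m M=(e-1)r$. It also follows that a minimal totally acyclic complex
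$T$ has constant rank $r$, and that the sequences
\begin{equation}\label{eq:linear}
0\to\bar T_{j+1}\to L\otimes_\kk\bar T_j\to\m^2\otimes_\kk\bar T_{j-1}\to0
\end{equation}
induced by the differential are exact. Indeed, the inclusions
$\m\,\partial(T_j)\subseteq\m^2T_{j-1}$ are equalities by dimension. This gives
exactness at both ends, and a dimension count gives it in the middle.
Conversely, the $\m$-adic filtration shows that a minimal complex is exact if
all the sequences \eqref{eq:linear} are exact.

Fix a non-free totally reflexive module $M$ with $\nu(M)=b$. By minimality of
$b$ it has no free summand.

\begin{lem}\label{lem:schur}
Every endomorphism of $M$ induces either zero or an automorphism on $\bar M$.
\end{lem}

\begin{proof}
Lift the endomorphism to an endomorphism $f$ of a minimal totally acyclic
complex $T$ with $\Coker\partial_1=M$. Let $K_j$ be the kernel of $\bar f_j$,
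and let $\kappa_j$ be its dimension. From \eqref{eq:linear} we get exact
sequences
\[
0\to K_{j+1}\to L\otimes_\kk K_j\to\m^2\otimes_\kk K_{j-1},
\]
whence $\kappa_{j+1}-\kappa_j\ge(e-1)(\kappa_j-\kappa_{j-1})$. As the numbers
$\kappa_j$ are bounded, they form a non-increasing sequence. The same argument
for $f^*$ shows that the sequence is non-decreasing. So it has a constant value
$\kappa$, and the right-hand maps above are surjective by dimension.

The cokernels of $\bar f^*$ are the dual spaces $K_j^\vee$. The sequences
\eqref{eq:linear} for $T^*$ induce exact sequences
$K_{j-1}^\vee\to L\otimes_\kk K_j^\vee\to\m^2\otimes_\kk K_{j+1}^\vee\to0$, and
here the left-hand maps are injective by dimension.

Lift the maps $K_{j+1}\to L\otimes_\kk K_j$ to $\kappa\times\kappa$ matrices
with entries in $\m$. Since $\m^3=0$, they form a complex. It and its dual are
exact by the criterion above. Minimality of $b$ forces $\kappa=0$ or
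$\kappa=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
A representation $A$ of the Kronecker quiver is a $\kk$-linear map
$L\otimes_\kk A_0\to A_1$ of finite dimensional spaces. A finitely generated
module $N$ with $\m^2N=0$ gives the representation
$\gr N=(L\otimes_\kk\bar N\to\m N)$.

Conversely, let $A$ have surjective structure map with kernel $B$, and identify
$A_0$ with $\kk^r$. The module $N(A)=(R/\m^2)^r/B$ satisfies $\gr N(A)\cong A$,
and one has $N(\gr N)\cong N$. A morphism between such representations lifts to
the modules, by lifting its matrix. A short exact sequence of them lifts to one
of modules: choose a basis adapted to the subrepresentation, and note that the
kernels $B$ form an exact sequence by the snake lemma.

Set $A=\gr M$. By Lemma~\ref{lem:schur}, $\Delta=\End(A)$ is a division algebra
over $\kk$. It acts on $\bar M$, so $\delta=\dim_\kk\Delta$ is at most $b$. The
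representation $A$ has dimension vector $(b,(e-1)b)$, and the Euler form of the
quiver gives
\[
\dim_\kk\Ext^1(A,A)=\delta+(e-2)b^2\ge2\delta.
\]
By Ringel's simplification theorem \cite[1.2]{Ri}, the representations with a
finite filtration whose factors are copies of $A$ form an exact abelian
subcategory, with $A$ as its only simple object. Socles and lengths of
representations are taken in this subcategory.

Fix $\zeta\ne0$ in $\Ext^1(A,A)$. We construct uniserial objects $A^{(n)}$ of
length $n$, starting from $A^{(1)}=A$. Since the path algebra is hereditary,
restriction to the socle is a surjection $\Ext^1(A^{(n)},A)\to\Ext^1(A,A)$. A
preimage of $\zeta$ defines an extension
\[
0\to A\to A^{(n+1)}\to A^{(n)}\to0.
\]
The inverse image of the socle of $A^{(n)}$ is the non-split extension $\zeta$.
So $A^{(n+1)}$ has simple socle and is uniserial. Its structure map is
surjective, as that property passes to extensions.

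The module $N(A^{(n)})$ is an iterated extension of $n$ copies of $M$, so it is
totally reflexive of length $nbe$. It is indecomposable because $A^{(n)}$ is.
For $n\ge2$ its isomorphism class determines the subobject of length $2$ in
$A^{(n)}$, and hence the orbit $\Delta^\times\zeta\Delta^\times$.

Assume that $\kk$ is infinite. The polynomial map
$\Delta\times\Delta\to\Ext^1(A,A)$ given by $(x,y)\mapsto x\zeta y$ is
invariant under $(x,y)\mapsto(tx,t^{-1}y)$ for non-zero scalars $t$. The
closure of its image has dimension at most $2\delta-1$, so each orbit lies in a
hypersurface. A finite dimensional $\kk$-vector space is not a union of fewer
than $\card(\kk)$ hypersurfaces. This follows by induction on the dimension,
since each hypersurface contains only finitely many members of a family of
parallel hyperplanes. Thus there are at least $\card(\kk)$ orbits, and they
give pairwise non-isomorphic modules.
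\end{proof}

\end{document}
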